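# Irreducible symplectic varieties with second Betti number three

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 2$ we construct projective irreducible symplectic varieties of dimension $2n$ that are $\mathbb Q$-factorial and terminal, have simply connected regular locus, and have $b_2=3$. This answers a question of Bertini, Grossi, Mauri and Mazzon. In dimension $2n$ we obtain at least $n^{1-o(1)}$ deformation classes. The varieties are $(\mathbb Z/5)^2$-covers of contractions of manifolds of $K3^{[n]}$ type.

## 1. Introduction

We work over $\mathbb C$. A normal projective variety $Z$ with canonical singularities is *irreducible symplectic* if $Z^{\rm reg}$ carries a symplectic form whose pull-back generates the algebra of reflexive forms on every finite quasi-étale cover of $Z$. These are the symplectic factors in the singular Beauville–Bogomolov decomposition [HP]. They satisfy $b_2\ge3$, because of the symplectic form, its conjugate and an ample class.

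One can lower $b_2$ cheaply by taking a birational contraction or a finite quotient. These operations are excluded by requiring that $Z$ be $\mathbb Q$-factorial and terminal and that $\pi_1(Z^{\rm reg})=1$. Working in this setting, Bertini, Grossi, Mauri and Mazzon ask [BGMM, §1.4, Question (1)]:

> Is there an irreducible symplectic variety $Y$ with $b_2(Y)=3$ and $\pi_1(Y^{\rm reg})=1$?

**Previous results.** Fu and Menet [FM] found a fourfold with $b_2=3$. It is the quotient of a manifold with $b_2=23$ by a group of order $11$, so its regular locus is not simply connected.

With simply connected regular locus, the smallest value obtained so far is, to my knowledge, $b_2=4$. It was reached by Menet [Me], and again in 2026 by Mazzon [Ma] and by Donten-Bury, Kapustka, Piroddi and Wawak [DKPW]. All these examples are terminalizations of quotients. As noted in [BGMM], a nontrivial terminalization always has $b_2\ge4$, so this method cannot answer the question.

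**Theorem.** *Let $n\ge2$.*

1. *There is a projective irreducible symplectic variety $Z$ of dimension $2n$, with $\mathbb Q$-factorial terminal singularities, such that*
$$\pi_1(Z^{\rm reg})=1\qquad\text{and}\qquad b_2(Z)=3 .$$
2. *For every $\delta>0$ there is $c_\delta>0$, independent of $n$, such that these varieties fall into at least $c_\delta\, n^{1-\delta}$ homeomorphism types, and at least that many locally trivial deformation classes.*

The theorem concerns varieties that may be singular. It does not decide whether a smooth example, or one with only quotient singularities, exists.

**Method.** Kawatani [Ka, §4] divides the Fano variety of lines of the Fermat cubic fourfold by $(\mathbb Z/3)^4$. The quotient has transversal $A_2$ singularities along ten surfaces, and its crepant resolution is birational to the Hilbert square of a K3 surface. Read backwards, this recovers the Fano variety from a manifold of $K3^{[2]}$ type: contract twenty divisors, then pass to a cover that removes the singularities of codimension two.

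We carry out this reversed construction on manifolds of $K3^{[n]}$ type, with $5A_4$ in place of $10A_2$. The contraction has $b_2=23-20=3$. The difficulty is to determine its universal quasi-étale cover and to show that $b_2$ does not grow there. In Kawatani's example it grows back to $23$.

A Lefschetz lemma for arbitrary divisors on a hyperkähler manifold determines the cover for all $n\ge2$, and controls $b_2$ for $n\ge3$. For $n=2$ we compute one Riemann–Roch coefficient in two ways.

Several ingredients have known sources. Covers of K3 surfaces defined by overlattices of root lattices go back to Nikulin and Xiao. Lemma 2.1 combines the Morse-theoretic method of Andreotti–Frankel and Bott with an observation of Verbitsky [V] on curvature eigenvalues. The argument that meridians are central follows Nori [No]. The divisors in §3 are Brill–Noether divisors of the kind studied by Markman, Yoshioka and Bayer–Macrì.

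## 2. A Lefschetz lemma

**Lemma 2.1.** *Let $X$ be a projective irreducible holomorphic symplectic manifold of dimension $2n\ge4$. Let $E_1,\dots,E_r$ be distinct prime divisors, $U=X\setminus\bigcup E_j$, and $W$ a neighbourhood of $E_1$ in $X$. There is a subset $A\subset W\cap U$ such that, up to homotopy, $U$ is obtained from $A$ by attaching cells of dimension at least $n$.*

*In particular, $A$ is connected, $\pi_1(A)\to\pi_1(U)$ is surjective, and $H^k(U,\mathcal L)\to H^k(A,\mathcal L)$ is injective for every local system $\mathcal L$ and every $k<n$.*

*Proof.* Fix a hyperkähler metric, with complex structures $I,J,K$ and Kähler form $\omega=\omega_I$. Choose an irrational $\varepsilon>0$ so small that
$$D=E_1-\varepsilon\sum_{j\ge2}E_j$$
has positive degree with respect to $\omega$. Let $\eta$ be the harmonic representative of its class.

Since $h^{2,0}(X)=1$, the harmonic two-forms are spanned by $\omega_I,\omega_J,\omega_K$ and the $\mathrm{Sp}(1)$-invariant ones. Thus $\eta=c\,\omega+\eta_0$ with $\eta_0$ invariant. For a tangent vector $\xi$,
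$$\eta_0(J\xi,IJ\xi)=-\eta_0(\xi,I\xi).$$
Hence the eigenvalues of $\eta_0$ at each point are symmetric about $0$. It follows that $c>0$ and that $\eta$ has at least $n$ positive eigenvalues everywhere.

Give $\mathcal O(E_j)$ a metric with harmonic Chern form, scaled so that the canonical section satisfies $|s_j|<1$. On $U$ put
$$\phi=\log|s_1|^2-\varepsilon\sum_{j\ge2}\log|s_j|^2 .$$
Then $\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\phi=-\eta$, so the Levi form of $\phi$ has at least $n$ negative eigenvalues everywhere. Since $\phi\ge\log|s_1|^2$, the set $A=\{\phi\le-M\}$ lies in $W$ for $M\gg0$.

The function $\phi$ need not be proper, so we examine it at infinity. Take a log resolution of $(X,\bigcup E_j)$ that is an isomorphism over $U$, with boundary divisor $B$. Since $\varepsilon$ is irrational, the pull-back of $D$ has a nonzero coefficient along every component of $B$. Therefore $\partial\phi$ extends to a smooth section of $\Omega^1(\log B)$ with nonzero residues, and this section vanishes nowhere on $B$.

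A Hermitian metric on the logarithmic tangent bundle thus gives a complete metric on $U$ for which $|d\phi|$ is bounded away from zero outside a compact set. After a $C^2$-small compactly supported perturbation, $\phi$ is a Morse function with finitely many critical points, and the condition on the Levi form persists. By completeness and the gradient bound, the usual gradient flow arguments apply. For $M\gg0$, the space $U$ is obtained from $A$ by attaching one cell for each critical point.

At a critical point, let $Q$ be the real Hessian. There is a complex $n$-dimensional subspace on which $Q(\xi)+Q(I\xi)<0$ for $\xi\ne0$. If $Q\ge0$ on a real subspace $P$ of it, then $P\cap IP=0$, so $\dim_{\mathbb R}P\le n$. Hence the index is at least $n$. ∎

## 3. A contraction of twenty divisors

We write $(\ ,\ )$ for the form on a lattice and $q(x)=(x,x)$. Root lattices are negative definite.

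### 3.1. Lattices

Let $\alpha_1,\dots,\alpha_4$ be the simple roots of $A_4$, in their usual order. The classes of $A_4^*/A_4\cong\mathbb F_5$ have representatives
$$d_j=\sum_{k=1}^4\{jk/5\}\,\alpha_k,\qquad q(d_j)=-\frac{j(5-j)}5\qquad(0\le j\le4),$$
where braces denote the fractional part. Each $d_j$ is a shortest vector in its class.

Let $R=A_4^{\oplus5}$, with summands indexed by $\mathbb F_5$ and simple roots $r_1,\dots,r_{20}$. Let
$$C=\{x\mapsto a+bx: a,b\in\mathbb F_5\}\subset\mathbb F_5^{\,5}=R^*/R$$
be the code of affine functions. For $c\in C$ put $d(c)=(d_{c(x)})_{x\in\mathbb F_5}\in R^*$, and let $w(c)$ be the number of nonzero values of $c$.

A nonconstant affine function takes every value once. So for every $c\ne0$,
$$w(c)\in\{4,5\},\qquad q(d(c))\in\{-4,-6\},\qquad \sum_{j=0}^4q(d(jc))=-4w(c). \tag{1}$$
Consequently the preimage $L\subset R^*$ of $C$ is an even lattice whose $(-2)$-vectors are exactly the roots of $R$. Its discriminant group has order $5^5/25^2=5$.

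Fix $n\ge2$ and form the orthogonal sum $\mathbb Zv\oplus L$ with $q(v)=2n-2$. It has signature $(1,20)$, and its discriminant group $\mathbb Z/(2n-2)\oplus\mathbb Z/5$ has at most two generators. By [Ni, Cor. 1.10.2] there is an even positive definite lattice $T$ of rank $3$ with the opposite discriminant form. Such lattices form a genus $\mathcal G_n$.

**Fix any $T\in\mathcal G_n$.** Gluing $T$ to $\mathbb Zv\oplus L$ gives an even unimodular lattice $\widetilde\Lambda$ of signature $(4,20)$, in which these two lattices are primitive and are orthogonal complements of each other.

Choose $0\ne h\in T$. The rank two lattice $T_0=T\cap h^\perp$ is the transcendental lattice of a projective K3 surface $S$ [SI]. Its primitive embedding in $\widetilde\Lambda$ is unique up to isometry [Ni, Thm. 1.14.4]. We may therefore identify $\widetilde\Lambda$ with the Mukai lattice of $S$, with algebraic part $N=T_0^\perp$. Then
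$$N\cap h^\perp=\mathbb Zv\oplus L. \tag{2}$$

### 3.2. The moduli space

We use the following results of Bridgeland [Br] and Bayer–Macrì [BM1, BM2], which build on work of Mukai, O'Grady and Yoshioka.

* **(B1)** Suppose the real and imaginary parts of $\Omega\in N_{\mathbb C}$ span a positive plane, and $\Omega$ is orthogonal to no $(-2)$-vector of $N$. Then $(\Omega,-)$ or its conjugate is the central charge of a stability condition in $\mathrm{Stab}^\dagger(S)$.
* **(B2)** Every $(-2)$-vector of $N$ is the Mukai vector of a semistable object. For generic $\sigma$, the moduli space $M_\sigma(v)$ is a projective manifold of $K3^{[n]}$ type. The Mukai homomorphism $v^\perp\to H^2(M_\sigma(v),\mathbb Z)$ is a Hodge isometry.
* **(B3)** Let $\sigma_0$, with central charge $\zeta$, lie in the closure of the chamber of $\sigma$. The class in $v^\perp$ dual to $\operatorname{Im}(\zeta(-)/\zeta(v))$ is, up to sign, nef on $M_\sigma(v)$. It has degree zero on a curve exactly when general objects on the curve are S-equivalent for $\sigma_0$.
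* **(B4)** The nef cone of $M_\sigma(v)$ is one of the chambers cut out of the positive cone by the hyperplanes $a^\perp$, where $0\neq a\in N$, $q(a)\ge-2$ and $0\le(a,v)\le q(v)/2$ [BM2, Thm. 12.1].

Define $\rho\in L_{\mathbb Q}$ by $(\rho,r_i)=1$ for all $i$. For small $t>0$ put
$$\mu(u)=(v+t\rho,u).$$
Consider $0\neq u=av+x\in\mathbb Zv\oplus L$ with $q(u)\ge-2$. If $a\ne0$, then $-q(x)\le2a^2q(v)$. So we can fix $0<t<1$ such that $q(v+t\rho)>0$ and, for all such $u$:

* if $a\ne0$, then $\mu(u)$ has the sign of $a$ and $|\mu(u)|\ge1$;
* if $a=0$, then $u$ is a root of $R$ and $\mu(u)$ is $t$ times its height.

By (2) and (B1), there is a stability condition $\sigma_0$ with central charge
$$\zeta(u)=-\mu(u)\pm\sqrt{-1}\,(h,u).$$
Let $\mathcal A$ be the abelian category of $\sigma_0$-semistable objects of phase $1$. It has finite length. Its nonzero objects have Mukai vectors in $\mathbb Zv\oplus L$ with $\mu>0$. Simple objects have Mukai vector $u$ with $q(u)\ge-2$, so either $a>0$ or $u$ is a positive root.

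By (B2), after an even shift, there is $S_i\in\mathcal A$ with Mukai vector $r_i$. It is simple, because $\mu(r_i)=t$ is the smallest value of $\mu$ on a simple object.

The $S_i$ are the only simple objects with $a=0$. Indeed, suppose $S'$ is simple and its Mukai vector is a positive root $u$. Then $(u,r_i)<0$ for some $i$, so $\chi(S_i,S')>0$. By Serre duality there is a nonzero map between $S_i$ and $S'$ in one direction, and hence $S'\cong S_i$.

The vectors $v,r_1,\dots,r_{20}$ are linearly independent. We can therefore choose a generic $\sigma$, in a chamber whose closure contains $\sigma_0$, for which all the $S_i$ are stable and have smaller phase than $v$. Put
$$X=M_\sigma(v).$$
Every $F\in X$ lies in $\mathcal A$ and satisfies $\operatorname{Hom}(F,S_i)=0$ for all $i$.

The coefficients $a$ of the Jordan–Hölder factors of $F$ are nonnegative integers with sum $1$. So exactly one factor $F_0$ is not among the $S_i$. Since $F$ has no quotient $S_i$, there is an exact sequence
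$$0\to F'\to F\to F_0\to0$$
in which $F'$ is an iterated extension of the $S_i$. For every subobject $P\subset F'$ we have $\operatorname{Hom}(F,F'/P)=0$ and $\operatorname{Hom}(F,F_0)=\mathbb C$. Therefore
$$\operatorname{Hom}(F,F/P)=\mathbb C. \tag{3}$$

### 3.3. The divisors

Define
$$E_i=\{F\in X:\operatorname{Hom}(S_i,F)\ne0\},\qquad E=\bigcup_iE_i,\qquad U=X\setminus E.$$
Thus $U$ is the locus of $\sigma_0$-stable objects.

**Lemma 3.1.** *Let $F\in X$ and $k_i=\dim\operatorname{Hom}(S_i,F)$. Near $F$ we have $E_i=\{\det\varphi_i=0\}$, where $\varphi_i$ is a $k_i\times k_i$ matrix, and the entries of all the $\varphi_i$ together form part of a coordinate system centred at $F$.*

*Each $E_i$ is a prime divisor, of class $r_i$ for a suitable sign of the identification $v^\perp=H^2(X,\mathbb Z)$. If $n=2$, then $E$ has simple normal crossings.*

*Proof.* The groups $\operatorname{Ext}^k(S_i,F)$ vanish for $k\ne0,1$, and $\chi(S_i,F)=-(r_i,v)=0$. Let $\mathcal F$ be a local universal family. Near $F$, the relative complex $R\operatorname{Hom}(S_i,\mathcal F)$ is represented by a matrix $\varphi_i:\mathcal O^{k_i}\to\mathcal O^{k_i}$ vanishing at $F$. Up to sign, its differential at $F$ is the Yoneda product.

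Put $P=\bigoplus_iS_i\otimes\operatorname{Hom}(S_i,F)$. Evaluation embeds $P$ in $F'$. The differential of $(\varphi_i)_i$ is the first map in the exact sequence
$$\operatorname{Ext}^1(F,F)\to\operatorname{Ext}^1(P,F)\to\operatorname{Ext}^2(F/P,F)\to\operatorname{Ext}^2(F,F).$$
The last map is dual to $\operatorname{Hom}(F,F)\to\operatorname{Hom}(F,F/P)$, which is surjective by (3). So the first map is surjective. This proves the local description.

In particular, $E_i$ is reduced and locally irreducible. It is the divisor of the determinant of $R\operatorname{Hom}(S_i,\mathcal F)$. By Grothendieck–Riemann–Roch, its class is the image of $r_i$ under the Mukai homomorphism, up to a sign independent of $i$. Hence $E_i$ is nonempty.

The map $\operatorname{Sym}^2H^2(X,\mathbb Q)\to H^4(X,\mathbb Q)$ is injective for $n\ge2$, so any two nonzero effective divisors on $X$ meet. Thus $E_i$ is connected, and therefore irreducible.

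Finally, (3) gives $\operatorname{End}(F/S_i^{\oplus k_i})=\mathbb C$. So $q(v-k_ir_i)\ge-2$, that is, $k_i^2\le n$. For $n=2$ this gives $k_i\le1$. ∎

By (B3), one of $\pm h$ is nef on $X$. Call it $H$. Since $q(H)>0$, it is big, and the basepoint-free theorem gives a crepant birational contraction
$$\nu:X\to\overline X$$
onto a normal projective variety. By (B3), no contracted curve meets $U$. By the Fujiki relation $\int_X\alpha^{2n}=(2n-1)!!\,q(\alpha)^n$, we have $E_i\cdot H^{2n-1}=0$. So the exceptional locus of $\nu$ is $E$, and $U$ is an open subset of $\overline X$ whose complement has codimension at least two.

**Lemma 3.2.** *Each $E_i$ contains a contracted curve $\ell_i$ with $\alpha\cdot\ell_i=(\alpha,r_i)$ for all $\alpha\in H^2(X,\mathbb Z)$. At a general point of any codimension two component of $\operatorname{Sing}\overline X$, the transversal singularity is $A_4$.*

*Proof.* By the Fujiki relation, $\alpha\mapsto\alpha\cdot E_i\cdot H^{2n-2}$ is a positive multiple of $(\alpha,r_i)$. So $\nu(E_i)$ has codimension two. The components of a general fibre of $E_i\to\nu(E_i)$ are homologous, because $E_i$ is irreducible. Hence, for any such component $\ell_i$, the functional $\alpha\mapsto\alpha\cdot\ell_i$ is proportional to $(\alpha,r_i)$.

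Near a general point of a codimension two component of its singular locus, $\overline X$ is the product of a smooth germ and an ADE surface singularity. There $\nu$ is given by the minimal resolution. Let $\Delta$ be its Dynkin diagram. Each vertex of $\Delta$ is a curve $\ell_i$ for a unique $i$.

Adjacent vertices belong to different divisors, because the $E_i$ are locally irreducible. So $E_i\cdot\ell_i=-2$, and the constant of proportionality is $1$. A vertex belonging to $E_i$ then has exactly $(r_i,r_j)$ neighbours belonging to $E_j$, for $j\ne i$. Thus $\Delta$ is a connected covering graph of a component of the Dynkin diagram of $R$. That component is a tree, so $\Delta=A_4$. ∎

We also need a standard descent statement.

**Lemma 3.3.** *Let $f:X\to X'$ be a birational morphism onto a normal projective variety. Then $f^*$ identifies $H^2(X',\mathbb Z)$ with the group of classes in $H^2(X,\mathbb Z)$ of degree zero on all contracted curves. In particular, $H^2(\overline X,\mathbb Z)=T$.*

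*Proof.* The variety $X'$ has canonical, hence rational, singularities. The exponential sequence gives $R^1f_*\mathbb Z=0$ and $R^2f_*\mathbb Z=R^1f_*\mathcal O^*$.

Since $K_X=0$, the relative basepoint-free theorem in the analytic category [Nak] applies to a relatively numerically trivial line bundle defined near a fibre. All its sufficiently high powers are trivial near that fibre, and hence so is the bundle itself. The Leray spectral sequence gives the first claim. The second follows from Lemma 3.2, since the classes of $T$ are rational combinations of $H$ and transcendental classes. ∎

## 4. The topology of $U$

By Lemma 3.1, every point of $X$ has arbitrarily small neighbourhoods $B$ that are products of a ball and of operator-norm balls in the matrices $\varphi_i$. We call these neighbourhoods *good*. Polar decomposition gives a homotopy equivalence
$$B\cap U\simeq\prod_{k_i>0}\mathrm U(k_i)\cong\prod_{k_i>0}\bigl(S^1\times\mathrm{SU}(k_i)\bigr). \tag{4}$$
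The circle with index $i$ is a meridian $\gamma_i$ of $E_i$.

**Proposition 4.1.** *The group $G=\pi_1(U)$ is isomorphic to $(\mathbb Z/5)^2$, with character group $C$. If $d(c)=\sum a_ir_i$, the character $\chi_c$ sends $\gamma_i$ to $\exp(2\pi\sqrt{-1}\,a_i)$.*

*Proof.* Since $X$ is simply connected, $G$ is normally generated by the meridians. We show that each $\gamma_i$ is central.

For a good neighbourhood $B$ of a point of $E_i$, the group $\pi_1(B\cap U)$ is abelian by (4), and $E_i\cap B$ is irreducible. So the meridian of $E_i$ is a well-defined element of this group, for any base point. It is compatible with inclusions of good neighbourhoods.

By compactness, we can cover $E_i$ by good neighbourhoods so small that any two which meet lie in a common good neighbourhood. Let $W$ be their union, and let $\widetilde U\to U$ be the universal cover.

For $y\in\widetilde U$ lying over $W\cap U$, lifting the local meridian from $y$ defines a deck transformation $g(y)$. The function $g$ is well defined and locally constant. It satisfies
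$$g(\tau y)=\tau g(y)\tau^{-1}$$
for every deck transformation $\tau$.

Take $A\subset W\cap U$ as in Lemma 2.1, with $E_i$ in the role of $E_1$. The preimage of $A$ in $\widetilde U$ is connected and invariant under deck transformations. So $g$ is constant on it, and its value is central. Hence $\gamma_i$ is central, and $G=H_1(U,\mathbb Z)$.

Now consider the exact sequence
$$H_2(X,\mathbb Z)\to\bigoplus_i\mathbb Z\gamma_i=R^*\to H_1(U,\mathbb Z)\to0,$$
whose first map is intersection with the $E_i$. Since $L$ is primitive in $H^2(X,\mathbb Z)$, the image of this map is $L^*$. Thus $G=R^*/L^*$, which is dual to $L/R=C$ by the stated pairing. ∎

Note that $\chi_c(\gamma_i)\ne1$ exactly when $r_i$ lies in a summand $A_4$ on which $c$ is nonzero. We use the same symbol for a character and its rank one local system.

**Proposition 4.2.** *If $c\ne0$, then $H^k(U,\chi_c)=0$ for all $k<n$.*

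*Proof.* Choose $i$ with $\chi_c(\gamma_i)\ne1$, and let $j:U\to X$ be the inclusion. A nontrivial rank one local system on a circle has no cohomology. By (4) and the Künneth formula, $Rj_*\chi_c$ restricts to zero on $E_i$. Since $E_i$ is compact,
$$\varinjlim_{W\supset E_i}H^k(W\cap U,\chi_c)=H^k\bigl(E_i,(Rj_*\chi_c)|_{E_i}\bigr)=0 .$$
So every class in $H^k(U,\chi_c)$ vanishes on some $W\cap U$. For $k<n$ it is then zero, by Lemma 2.1. ∎

## 5. The variety $Z$

Let $\pi:Z\to\overline X$ be the normalization of $\overline X$ in the universal cover $\widetilde U\to U$. It is a quasi-étale Galois cover of degree $25$. Hence $Z$ is projective with canonical singularities, and the symplectic form of $X$ induces a symplectic form on $Z^{\rm reg}$.

**Lemma 5.1.** *The variety $Z$ is terminal, and $\pi_1(Z^{\rm reg})=1$.*

*Proof.* The simply connected variety $\widetilde U$ is a dense Zariski open subset of $Z^{\rm reg}$. This gives the second claim.

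By Lemma 3.2, at a general point of a codimension two component of $\operatorname{Sing}\overline X$, the local fundamental group is $\mathbb Z/5$, generated by a meridian. This group injects into $G$, because the character of the constant function $1\in C$ is nontrivial on every meridian. So $Z$ is smooth above such a point. By purity of the branch locus, $Z$ is also smooth above $\overline X^{\rm reg}$. Thus $Z$ is smooth in codimension two.

Every component of the singular locus of a symplectic variety has even codimension [Kal]. A symplectic variety is terminal if and only if its singular locus has codimension at least four [Nam]. ∎

For a smooth variety $Y$, write $W_2H^2(Y)$ for the lowest weight part of $H^2(Y)$. By Deligne's theory, it is the image of $H^2$ of any smooth compactification. In particular, restriction to a dense Zariski open subset is surjective on $W_2H^2$. Put
$$V=W_2H^2(\widetilde U,\mathbb Q).$$
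Its invariant part is
$$V^G=W_2H^2(U,\mathbb Q)=H^2(X,\mathbb Q)/L_{\mathbb Q}\cong T_{\mathbb Q},$$
which has Hodge numbers $(1,1,1)$.

**Proposition 5.2.** *We have $V=V^G$.*

For $n\ge3$ this follows from Proposition 4.2, because $H^2(\widetilde U,\mathbb C)=\bigoplus_{c\in C}H^2(U,\chi_c)$. The case $n=2$ is proved in §6.

*Proof of part 1 of the Theorem.* Let $\widehat Z\to Z$ be a projective resolution that is an isomorphism over $\widetilde U$. The map $H^2(\widehat Z,\mathbb Q)\to V$ is surjective, and its kernel is spanned by the exceptional divisors.

*Second Betti number.* Since $Z$ has rational singularities, $H^2(Z,\mathbb Q)$ injects into $H^2(\widehat Z,\mathbb Q)$. By the negativity lemma, its image meets the span of the exceptional divisors only in zero. So $b_2(Z)\le\dim V=3$. Equality holds because $H^2(Z,\mathbb Q)$ contains $\pi^*T_{\mathbb Q}$.

*$\mathbb Q$-factoriality.* The manifold $\widehat Z$ is simply connected, so its Picard group injects into $H^2(\widehat Z,\mathbb Z)$. The group $\operatorname{Cl}(Z)$ is the quotient of $\operatorname{Pic}(\widehat Z)$ by the exceptional divisors. Hence $\operatorname{Cl}(Z)_{\mathbb Q}$ injects into the space of rational $(1,1)$-classes of $V$. It therefore has dimension one and is spanned by an ample Cartier divisor. So $Z$ is $\mathbb Q$-factorial.

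*Irreducibility.* Reflexive forms on $Z$ extend to $\widehat Z$ [GKKP], so
$$h^0(Z,\Omega_Z^{[2]})=h^{2,0}(\widehat Z)=\dim V^{2,0}=1 .$$
By [HP, Thm. 1.5], some quasi-étale cover of $Z$ is a product of an abelian variety, Calabi–Yau varieties of dimension at least three, and irreducible symplectic varieties. By Lemma 5.1, this cover is $Z$ itself and there is no abelian factor.

The remaining factors have no reflexive one-forms, so the symplectic form is a sum of two-forms on the factors. Nondegeneracy excludes Calabi–Yau factors. Since $h^0(\Omega_Z^{[2]})=1$, there is exactly one symplectic factor. ∎

## 6. Proposition 5.2 in dimension four

Let $n=2$. We use two standard facts about manifolds of $K3^{[2]}$ type [OG]. First, for a divisor $D$,
$$\chi(X,\mathcal O(D))=p(q(D)),\qquad p(x)=\frac{(x+4)(x+6)}8. \tag{5}$$
Second, for any orthogonal basis $e_1,\dots,e_{23}$ of $H^2(X,\mathbb Q)$,
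$$c_2(X)=\frac65\sum_{l=1}^{23}\frac{e_l^2}{q(e_l)}\qquad\text{in }H^4(X,\mathbb Q). \tag{6}$$

A projective symplectic variety $Y$ is *primitive* if $h^1(\mathcal O_Y)=0$ and $h^0(\Omega_Y^{[2]})=1$. For a primitive symplectic fourfold we use the following results [BL, §5].

* The space $H^2(Y,\mathbb Q)$ carries a quadratic form $q_Y$ of signature $(3,b_2-3)$, invariant under automorphisms.
* The integral $\int_Y\alpha^4$ is a fixed positive multiple of $q_Y(\alpha)^2$.
* There is a single polynomial $f_Y$ such that $\chi(Y,M)=f_Y(q_Y(c_1(M)))$ for **all** line bundles $M$ on $Y$ [BL, Cor. 5.16].

Fix $0\ne c\in C$ and put $w=w(c)$. Let $I$ be the set of the $4w$ indices $i$ with $\chi_c(\gamma_i)\ne1$, and put
$$U_c=X\setminus\bigcup_{i\in I}E_i .$$
The local system $\chi_c$ extends to $U_c$, where it defines a cyclic étale cover $\widetilde U_c\to U_c$ of degree $5$. Since restriction is surjective on $W_2H^2$, it suffices to prove
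$$H^2(U_c,\chi_c)=0. \tag{7}$$

**Step 1: contracting only the $E_i$ with $i\in I$.** By (2), a wall in (B4) that passes through $H$ is defined by a root of $L$. The walls are locally finite in the interior of the positive cone, and ample classes pair positively with the $E_i$. So near $H$ the nef cone is given by the inequalities $(\alpha,r_i)\ge0$ for $1\le i\le20$.

Hence there is a nef and big integral class $H_c$ that is orthogonal to $r_i$ for $i\in I$, and near which the nef cone is given by $(\alpha,r_i)\ge0$ for $i\in I$. Let $X\to\overline X_c$ be the associated contraction. After passing to a multiple, $H_c$ descends to $\overline X_c$.

Under the form $q$, a contracted curve has class $\sum_{i\in I}b_ir_i\neq0$ with all $b_i\ge0$. This class has negative square, so the curve is negative on some $E_i$ with $i\in I$ and lies in that divisor. Conversely, the curves $\ell_i$ with $i\in I$ are contracted. So the exceptional locus is $\bigcup_{i\in I}E_i$. By Lemma 3.3,
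$$T_c:=H^2(\overline X_c,\mathbb Q)=\langle r_i:i\in I\rangle^\perp,\qquad\dim T_c=23-4w .$$

Let $Y$ and $X_c$ be the normalizations of $\overline X_c$ and of $X$ in $\widetilde U_c$. Then $Y$ is a symplectic variety, being a quasi-étale cover of $\overline X_c$. The cover $X_c\to X$ is totally ramified over every $E_i$ with $i\in I$. So the deck group fixes $Y\setminus\widetilde U_c$ pointwise.

It follows that the noninvariant parts of $H^2(Y)$ and of the compactly supported cohomology $H^2_{\rm cpt}(\widetilde U_c)$ coincide. The local computation in Proposition 4.2, applied along all of $X\setminus U_c$, gives
$$H^2_{\rm cpt}(U_c,\chi_c)=H^2(U_c,\chi_c).$$
Thus (7) will follow once we show that $H^2(Y,\mathbb Q)$ equals its invariant part $T_c$.

**Step 2: the Riemann–Roch polynomial of $Y$.** By Lemma 3.1, the branch divisor of $X_c\to X$ has simple normal crossings. So $X_c$ has quotient singularities, and the direct image of its structure sheaf is $\bigoplus_{j=0}^4\mathcal O_X(-d(jc))$ [EV, §3].

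Put $N_j=-q(d(jc))$. Both $X_c$ and $Y$ have rational singularities, and $H_c$ is orthogonal to every $d(jc)$. By (5), for all $k\ge0$,
$$\chi(Y,kH_c)=\sum_{j=0}^4p\bigl(k^2q(H_c)-N_j\bigr). \tag{8}$$

By (1), $N_0=0$ and $N_j\in\{4,6\}$ for $j\ne0$. Taking $k=0$ gives $\chi(\mathcal O_Y)=3$. The group $\pi_1(\widetilde U_c)$ is finite by Proposition 4.1, so $h^1(\mathcal O_Y)=0$. Serre duality gives $h^3(\mathcal O_Y)=0$ and $h^4(\mathcal O_Y)=1$, hence $h^2(\mathcal O_Y)=1$. By Hodge symmetry on a resolution, $Y$ is primitive symplectic.

For $e\in T_c$ we have $\int_Ye^4=5\cdot3\,q(e)^2$. We can therefore scale $q_Y$ so that it extends $q|_{T_c}$. Then
$$\int_Y\beta^4=15\,q_Y(\beta)^2\qquad\text{for all }\beta\in H^2(Y,\mathbb Q). \tag{9}$$
By (8), $f_Y(x)=\sum_jp(x-N_j)$. Since $p'(x)=(x+5)/4$, formula (1) gives
$$f_Y'(0)=\frac{25-4w}4. \tag{10}$$

**Step 3: a second computation of $f_Y'(0)$.** Suppose that $H^2(Y,\mathbb Q)\ne T_c$. Choose $\alpha\ne0$ in the complement of $T_c$ that is stable under the deck group.

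The class $\alpha$ is orthogonal to $T_c$, which already contains three positive directions. So $q_Y(\alpha)<0$. The deck group acts trivially on $H^2(\mathcal O_Y)$, so $\alpha$ maps to zero there. After passing to a multiple, $\alpha=c_1(M)$ for a line bundle $M$ on $Y$.

Let $\widehat Y\to Y$ be a resolution that is an isomorphism over $\widetilde U_c$. Compare the coefficients of $k^2$ in
$$f_Y\bigl(k^2q_Y(\alpha)\bigr)=\chi(Y,M^k)=\int_{\widehat Y}e^{k\alpha}\operatorname{td}(\widehat Y).$$
This gives
$$f_Y'(0)\,q_Y(\alpha)=\frac12\int_{\widehat Y}\alpha^2\operatorname{td}_2(\widehat Y). \tag{11}$$

By Step 1, $\alpha$ comes from $H^2_{\rm cpt}(\widetilde U_c)$. So the integral in (11) depends only on the restriction of $\operatorname{td}_2(\widehat Y)$ to $\widetilde U_c$. That restriction is the pull-back of $c_2(X)/12$.

The classes $r_i$ with $i\in I$ vanish on $U_c$. Let $e_1,\dots,e_{23-4w}$ be an orthogonal basis of $T_c$. By (6), we may replace $\operatorname{td}_2(\widehat Y)$ in (11) by
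$$\frac1{10}\sum_{l=1}^{23-4w}\frac{e_l^2}{q(e_l)} .$$
Polarizing (9) gives $\int_Y\alpha^2e_l^2=5\,q_Y(\alpha)\,q(e_l)$. Substituting in (11) and dividing by $q_Y(\alpha)\neq0$, we obtain
$$f_Y'(0)=\frac{23-4w}4 .$$
This contradicts (10). Hence (7) holds, and Proposition 5.2 is proved. ∎

**Remark.** For a triple cover branched along $9A_2$, as occurs in Kawatani's example, the two analogous computations both give $3/4$. This is consistent with the growth of $b_2$ in that example.

## 7. Counting the examples

We prove part 2 of the Theorem. The construction gives a variety $Z_T$ for every lattice $T\in\mathcal G_n$.

**The variety determines $T$ up to boundedly many choices.** Let $\Lambda$ be $H^2(Z_T,\mathbb Z)$ modulo torsion. It has rank three and contains $T$ through $\pi^*$, by Lemma 3.3. The group $G$ acts trivially on it. The transfer satisfies $\pi^*\pi_*=\sum_{g\in G}g^*$, so
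$$25\Lambda\subset T\subset\Lambda .$$
The positive definite form $q$ on $\Lambda_{\mathbb Q}=T_{\mathbb Q}$ is determined by the cup product, since
$$\int_{Z_T}\alpha^{2n}=25\,(2n-1)!!\,q(\alpha)^n .$$

The pair $(\Lambda,q)$ is therefore invariant under homeomorphisms and under locally trivial deformations. It determines $T$ up to the choice of a subgroup of $\Lambda/25\Lambda\cong(\mathbb Z/25)^3$. The number of these subgroups is an absolute constant.

**The genus is large.** Put $m=n-1$. The number of isometry classes in $\mathcal G_n$ is at least its mass. By the Smith–Minkowski–Siegel formula in the form of [CS], the mass of a ternary genus is an absolute constant times a product of local factors $\prod_p2m_p$.

The discriminant group of $T$ is $\mathbb Z/2m\oplus\mathbb Z/5$. Let $p^e$ be the exact power of $p$ dividing $m$. The local factors are as follows.

* If $p\nmid10m$, then $2m_p=(1-p^{-2})^{-1}\ge1$.
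* If $p\mid m$ and $p\ne2,5$, the elementary divisors of $T\otimes\mathbb Z_p$ are $1,1,p^e$. Then
$$2m_p=\frac{p^e}{2(1\pm p^{-1})}\ge\frac{p^e}3 .$$
* For $p=2$ the elementary divisors are $1,1,2^{e+1}$, and for $p=5$ they are $1,5,5^e$. In both cases the cross term in $m_p$ is at least $p^e$, and the other terms are bounded below by a positive absolute constant.

So the mass is at least a positive absolute constant times $m\,3^{-\omega(m)}$, where $\omega(m)$ is the number of distinct prime factors of $m$. Since $3^{\omega(m)}=O_\delta(m^\delta)$ for every $\delta>0$, part 2 follows. ∎

## References

[BGMM] V. Bertini, A. Grossi, M. Mauri, E. Mazzon, *Terminalizations of quotients of compact hyperkähler manifolds by induced symplectic automorphisms*, Épijournal Géom. Algébrique 9 (2025), Art. 14.

[BL] B. Bakker, C. Lehn, *The global moduli theory of symplectic varieties*, J. reine angew. Math. 790 (2022).

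[BM1] A. Bayer, E. Macrì, *Projectivity and birational geometry of Bridgeland moduli spaces*, J. Amer. Math. Soc. 27 (2014).

[BM2] A. Bayer, E. Macrì, *MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations*, Invent. Math. 198 (2014).

[Br] T. Bridgeland, *Stability conditions on K3 surfaces*, Duke Math. J. 141 (2008).

[CS] J. H. Conway, N. J. A. Sloane, *Low-dimensional lattices IV: The mass formula*, Proc. Roy. Soc. London A 419 (1988).

[DKPW] M. Donten-Bury, G. Kapustka, B. Piroddi, T. Wawak, *A symplectic fourfold*, arXiv:2604.06851.

[EV] H. Esnault, E. Viehweg, *Lectures on Vanishing Theorems*, Birkhäuser, 1992.

[FM] L. Fu, G. Menet, *On the Betti numbers of compact holomorphic symplectic orbifolds of dimension four*, Math. Z. 299 (2021).

[GKKP] D. Greb, S. Kebekus, S. Kovács, T. Peternell, *Differential forms on log canonical spaces*, Publ. Math. IHÉS 114 (2011).

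[HP] A. Höring, T. Peternell, *Algebraic integrability of foliations with numerically trivial canonical bundle*, Invent. Math. 216 (2019).

[Ka] K. Kawatani, *On the birational geometry for irreducible symplectic 4-folds related to the Fano schemes of lines*, arXiv:0906.0654.

[Kal] D. Kaledin, *Symplectic singularities from the Poisson point of view*, J. reine angew. Math. 600 (2006).

[Ma] E. Mazzon, *Terminalizations of quotients of Fano varieties of lines on cubic fourfolds*, arXiv:2602.16492.

[Me] G. Menet, *Thirty-three deformation classes of compact hyperkähler orbifolds*, arXiv:2211.14524.

[Nak] N. Nakayama, *The lower semi-continuity of the plurigenera of complex varieties*, Adv. Stud. Pure Math. 10 (1987).

[Nam] Y. Namikawa, *A note on symplectic singularities*, arXiv:math/0101028.

[Ni] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).

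[No] M. Nori, *Zariski's conjecture and related problems*, Ann. Sci. École Norm. Sup. 16 (1983).

[OG] K. O'Grady, *Irreducible symplectic 4-folds numerically equivalent to $(K3)^{[2]}$*, Commun. Contemp. Math. 10 (2008).

[SI] T. Shioda, H. Inose, *On singular K3 surfaces*, in Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977.

[V] M. Verbitsky, *Quaternionic Dolbeault complex and vanishing theorems on hyperkähler manifolds*, Compos. Math. 143 (2007).
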